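# ON THE CONTINUATION OF THE ZETA FUNCTION FOR CERTAIN PREHOMOGENEOUS VECTOR SPACES

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a number field and $(G,V)$ an irreducible regular prehomogeneous vector space over $k$, with $G\subset \mathrm{GL}(V)$. Let $P$ be the basic relative invariant, $\chi$ its character, and $V^{\rm ss}=\{P\ne0\}$. Write $L_0$ for the set of $x\in V_k^{\rm ss}$ whose connected stabilizer $G_x^0$ has no non-trivial $k$-character. The zeta function attached to a Schwartz–Bruhat function $\Phi$ is
$$Z(\Phi,s)=\int_{G_{\mathbb A}/G_k}|\chi(g)|^s\sum_{x\in L_0}\Phi(gx)\,dg .$$
Yukie [18] proved that it converges for $\mathrm{Re}(s)\gg0$ when $G$ is the image of one of the following groups:

(1) $\mathrm{GL}(2)^3$ on $k^2\otimes k^2\otimes k^2$ (the $D_4$ case),

(2) $\mathrm{GL}(3)^2\times\mathrm{GL}(2)$ on $k^3\otimes k^3\otimes k^2$ (the $E_6$ case),

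(3) $\mathrm{GL}(4)\times\mathrm{GL}(2)$ on $\wedge^2k^4\otimes k^2$ (the $D_5$ case),

(4) $\mathrm{GL}(6)\times\mathrm{GL}(2)$ on $\wedge^2k^6\otimes k^2$ (the $E_7$ case).

He deduced the meromorphic continuation in case (4) and left it open in cases (1)–(3).

Convergence is now known in general. H. Saito [9] proved it for $\mathrm{Re}(s)\gg 0$, and Finis and Lapid [2] for $\mathrm{Re}(s)>\dim V/\deg P$. The latter also pass the first pole for spaces without what they call special subspaces. Continuation to $\mathbb C$ is known when $L_0=V_k^{\rm ss}$ (M. Sato and Shintani [12], F. Sato [10]) and for binary quadratic forms (Shintani [13], Yukie [16]). Taniguchi [14] treated the non-split inner forms of (1) and (2), for which $L_0=V_k^{\rm ss}$.

In this paper we show that **in cases (1) and (3) the zeta function does not in general continue to $\mathbb C$**, and we find its exact domain of meromorphy for every $\Phi$. More generally, let $Q$ be a non-degenerate quadratic form in $n\ge4$ variables, and consider $\mathrm{SO}(Q)\times \mathrm{GL}(2)$ on $k^n\otimes k^2$. Here $\dim V/\deg P=n/2$. Theorem (2.1) gives the following.

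- If $n$ is odd or $Q$ is anisotropic, $Z(\Phi,s)$ is meromorphic on $\mathbb C$.
- If $n$ is even and $Q$ is isotropic, $Z(\Phi,s)$ is meromorphic for $\mathrm{Re}(s)>(n-3)/2$. The line $\mathrm{Re}(s)=(n-3)/2$ is a natural boundary, unless an explicit orbital integral of $\Phi$ vanishes identically.

So the boundary is $\mathrm{Re}(s)=1/2$ in case (1) and $\mathrm{Re}(s)=3/2$ in case (3). The theorem also covers the split groups $G_2\times\mathrm{GL}(2)$ ($n=7$) and $\mathrm{Spin}(7)\times \mathrm{GL}(2)$ ($n=8$). Among the reduced regular spaces of Sato and Kimura [11], the only others with non-semisimple generic stabilizer are the binary quadratic forms and case (2). Thus the continuation problem is settled for all the split reduced spaces except case (2).

In case (2) our result is partial. We continue $Z(\Phi,s)$ from $\mathrm{Re}(s)>3/2$ to $\mathrm{Re}(s)>4/3$ and find its principal part there. This is the split analogue of [14, Theorem 1.2]. We also continue it to $\mathbb C$ under a condition at one place. We do not determine the maximal domain for general $\Phi$ in this case.

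The idea of adjusting $Z(\Phi,s)$ by a contribution from $V_k^{\rm ss}\setminus L_0$ goes back to [13], [16]. Yukie [19] used it for pairs of binary Hermitian forms, which is our case $n=4$ with non-square discriminant. Over $\mathbb Q$, Mizuno [6], [7] studied closely related Rankin–Selberg series, which retain terms for the square discriminants. Our point is that the adjusting term can be computed modulo meromorphic functions, and that it has a natural boundary. We use the test functions of [12] and a truncated Poisson formula in the manner of Arthur and Levy [5]. The use of zeros to produce natural boundaries follows Landau and Walfisz [4] and Kurokawa [3].

The orthogonal cases occupy §2 and §3, and case (2) occupies §4.

## §1 Preliminaries

For a finite place $v$, let $\mathcal O_v$, $\varpi_v$, $q_v$ be the ring of integers, a uniformizer and the order of the residue field. We write $f\ll g$ if $|f|\le Cg$ for a constant $C$. For functions on a right half plane, $f\equiv g$ means that $f-g$ continues meromorphically to $\mathbb C$.

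Put $\kappa=\dim V/\deg P$. By [2], $Z(\Phi,s)$ converges absolutely for $\mathrm{Re}(s)>\kappa$. A subscript $+$ on an integral restricts it to $|\chi(g)|\ge1$. If an integral against $|\chi(g)|^s$ converges absolutely for all large $\mathrm{Re}(s)$, its $+$ part converges for all $s$ and is entire.

Let $S$ be a finite set of places containing the infinite ones. We consider $\Phi=\Phi_S\otimes\Phi^S$, where $\Phi^S$ is the characteristic function of $\prod_{v\notin S}V_{\mathcal O_v}$. Every $\Phi$ has this form for large $S$. The group $G_S=\prod_{v\in S}G_{k_v}$ has finitely many orbits $V_i$ in $\prod_{v\in S}V_{k_v}^{\rm ss}$, and they are open. The local zeta functions
$$Z_i(\Phi_S,s)=\int_{V_i}|P(x)|_S^{s-\kappa}\Phi_S(x)\,dx$$
are meromorphic on $\mathbb C$ (see [12] for the infinite places and [1] for the finite places).

**Lemma (1.1)** *There are functions $\xi_i(s)$, independent of $\Phi_S$, such that $Z(\Phi,s)=\sum_iZ_i(\Phi_S,s)\xi_i(s)$ for $\mathrm{Re}(s)>\kappa$.*

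*Proof.* The orbit of $x\in L_0$ contributes a constant times $\int_{G_{\mathbb A}/G^0_{x\mathbb A}}|\chi(g)|^s\Phi(gx)dg$. If $x\in V_i$, the factor of this integral at $S$ is a constant times $|P(x)|_S^{-s}Z_i(\Phi_S,s)$. Now sum over the orbits. Q.E.D.

**Lemma (1.2)** *For each $i$ there is $\Phi_S$ with compact support in $V_i$ such that $Z_i(\Phi_S,s)$ is not identically zero, and $\Phi$ and its Fourier transform $\widehat\Phi$ vanish on the $G_{\mathbb A}$-orbits of all singular rational points.*

*Proof.* This is the device of [12]. Let $P^*$ be the relative invariant of the dual space. Let $\partial$ be the differential operator at infinity which corresponds, under the Fourier transform, to multiplication by $N_{k_\infty/\mathbb R}P^*$. Take $\Phi_S=\partial\phi$ with $\phi\in C_c^\infty(V_i)$. This gives the vanishing. The $b$-function of a regular space is a non-zero polynomial, so $\partial|P|_S^{s-\kappa}$ is not identically zero on $V_i$. Integration by parts shows that $Z_i(\Phi_S,\cdot)\neq0$ for suitable $\phi$. Q.E.D.

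Next let $k'$ be any number field. On $k_w'^{\,m}$ we use the maximum norm, the Euclidean norm, or the square of the Hermitian norm, according as $w$ is finite, real or complex. The product of the local norms is denoted by $\|\cdot\|$. For an adelic point $g$ of $\mathrm{PGL}(2)$ over $k'$, put
$$\omega(g)=\log\frac{\|ge_1\|\,\|ge_2\|}{|\det g|}.$$
This is a sum of non-negative local terms, and it is right invariant under the diagonal torus. For $T\ge0$, put $\Lambda_T(g)=1$ if $\|g\xi\|^2\ge e^{-T}|\det g|$ for all non-zero $\xi\in k'^2$, and $\Lambda_T(g)=0$ otherwise. Then $\Lambda_T$ is right $\mathrm{PGL}(2)_{k'}$-invariant and increases to $1$ as $T\to\infty$.

**Lemma (1.3)** *Given $g$ and $T$, there is an interval $I$ of length $2(T+\omega(g))$ such that $\Lambda_T(g\,\mathrm{diag}(t,1))=1$ implies $\log|t|\in I$. The converse holds if $T\ge\omega(g)$.*

*Proof.* The conditions for $\xi=e_1,e_2$ say that
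$$-T-\log\frac{\|ge_1\|^2}{|\det g|}\le\log|t|\le T+\log\frac{\|ge_2\|^2}{|\det g|}.$$
This defines $I$. If $\xi_1\xi_2\ne0$ and $y=t\xi_1ge_1+\xi_2ge_2$, Hadamard's inequality and the product formula give $\|y\|\|ge_2\|\ge|t\det g|$ and $\|y\|\|ge_1\|\ge|\det g|$. Hence $\|y\|^2\ge e^{-\omega(g)}|t\det g|$. Q.E.D.

## §2 $D_4$, $D_5$ and the other orthogonal cases

Let $(W,Q)$ be a non-degenerate quadratic space of dimension $n\ge4$, and put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Let $H$ be $\mathrm{SO}(Q)$, or one of the split groups $G_2\subset\mathrm{SO}(7)$, $\mathrm{Spin}(7)\subset\mathrm{SO}(8)$. Let $G$ be the algebraic group which is the image of $H\times\mathrm{GL}(2)$ acting on $V=W\otimes k^2$. Cases (1) and (3) are given by $H=\mathrm{SO}(Q)$ with $Q$ split and $n=4,6$.

For $x=(x_1,x_2)\in V$, put $F_x(u)=Q(u_1x_1+u_2x_2)$, and let $\Pi_x$ be the span of $x_1,x_2$. Then $P(x)$ is the discriminant of $F_x$. We have $\chi=\delta^2$, where $\delta$ is the character of $G$ induced by the determinant of $\mathrm{GL}(2)$.

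For even $n$, let $K$ be the quadratic étale algebra of discriminant $(-1)^{n/2}\det Q$. Put $\eta_v=1,-1,0$ according as $v$ is split, inert or ramified in $K$. For odd $n$, put $\eta_v=0$. Define
$$m_v=\begin{cases}-\dfrac{q_v+1}{q_v-1}(\log q_v)^2& n=4,\ K=k\times k,\\[2mm] \eta_v\dfrac{(q_v-1)q_v^{1-n/2}}{1-q_v^{3-n}}\log q_v&\text{otherwise},\end{cases}\qquad D(z)=\sum_{v<\infty}\frac{m_v}{q_v^z-1}.$$
Let $\mathcal R$ be a set of representatives of the $G_k$-orbits in $V_k^{\rm ss}\setminus L_0$, chosen below. It has at most two elements. With the constants $c_x>0$ of Lemma (2.2), put
$$\Xi(\Phi,s)=\sum_{x\in\mathcal R}c_x\int_{G_{\mathbb A}/G^0_{x\mathbb A}}|\chi(g)|^s\Phi(gx)\,dg .$$

**Theorem (2.1)** *For every $\Phi$, the function $\Xi(\Phi,s)$ is meromorphic on $\mathbb C$, and*
$$Z(\Phi,s)\equiv\Xi(\Phi,s)\bigl(D(2s-n+3)-D(2s)\bigr).$$
*If $n$ is odd or $\Xi(\Phi,\cdot)=0$, then $Z(\Phi,s)$ is meromorphic on $\mathbb C$. Otherwise it is meromorphic for $\mathrm{Re}(s)>(n-3)/2$, and it has no meromorphic continuation across any point of the line $\mathrm{Re}(s)=(n-3)/2$.*

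Note that $\Xi(\Phi,\cdot)\ne0$ whenever $\Phi\ge0$ is positive at some point of $V_k^{\rm ss}\setminus L_0$. We will see that such points exist exactly when $Q$ is isotropic.

We first describe the orbits. Over $\bar k$, $H$ is transitive on orthonormal pairs, with stabilizer $\mathrm{SO}(n-2)$, $\mathrm{SL}(2)$ or $\mathrm{SL}(3)$ respectively. For the last two groups this follows from the chain $\mathrm{Spin}(7)\supset G_2\supset\mathrm{SL}(3)\supset\mathrm{SL}(2)$ of transitive actions on spheres. So, up to isogeny, $G_x^0$ is an extension of $\mathrm{SO}(F_x)$ by $H_x$, and $H_x$ is semisimple unless $n=4$. Therefore $x\in V_k^{\rm ss}$ lies outside $L_0$ exactly when $\Pi_x$ is hyperbolic, or $n=4$ and $\Pi_x^\perp$ is hyperbolic.

If $Q$ is anisotropic, $\mathcal R$ is empty. In that case the proof below applies with $\Lambda_T=1$ and $\Xi=J=0$. Assume that $Q$ is isotropic.

Let $x^0=(e,f)$, where $Q(e)=Q(f)=0$ and $\langle e,f\rangle=1$. Over every field containing $k$, $H$ is transitive on such pairs. For $\mathrm{SO}(Q)$ this is Witt's theorem. For the other groups, take $e,f$ to be highest and lowest weight vectors. The stabilizer is then a split $\mathrm{SL}(2)$ or $\mathrm{SL}(3)$, which has trivial $H^1$. Since $\chi=\delta^2$, the orbit of $x^0$ over any such field consists of all $x$ with $P(x)$ a non-zero square.

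If $n=4$, we scale $Q$ so that $W$ is the space of binary Hermitian matrices over $K$ and $Q=\det$. We take $x^0=(E_{11},E_{22})$. When $K$ is a field, Witt's theorem gives exactly one further orbit. It is represented by a basis $x^1$ of the space of off-diagonal matrices.

We now define fields $k_a$, homomorphisms $p_a:G\to R_{k_a/k}\mathrm{PGL}(2)$, and binary quadratic forms $F_{a,x}$ over $k_a$, for $1\le a\le r$.

- If $n>4$, let $r=1$ and $k_1=k$. Let $p_1$ come from the factor $\mathrm{GL}(2)$, and put $F_{1,x}=F_x$.
- If $n=4$, write $K=\prod_{a=1}^rk_a$. Then $G$ is the image of $R_{K/k}\mathrm{GL}(2)\times\mathrm{GL}(2)$, the first factor acting by $x_i\mapsto gx_i{}^t\bar g$. Let the $p_a$ come from the first factor. Let the $F_{a,x}(u)$ be the components of the determinant of the matrix with rows $ux_1,ux_2$, where $u\in K^2$.

In each case the coefficients of $F_{a,x}$ are quadratic in $x$, its discriminant is $P(x)$, and $F_{a,gx}(u)$ is proportional to $F_{a,x}(u\,p_a(g))$. For $x\in\mathcal R$, $F_{a,x}$ is proportional to $u_1u_2$.

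Put $\omega_a(g)=\omega(p_a(g))$ and $\Lambda_T(g)=\prod_a\Lambda_T(p_a(g))$. Write $\omega_a=\sum_v\omega_{a,v}$, collecting the places $w$ of $k_a$ above $v$. For $x\in\mathcal R$, the columns of $p_a(g)$ give the linear factors of $F_{a,gx}$. So Gauss's lemma gives, for finite $v$,
$$\omega_{a,v}(g)=\sum_{w|v}\log\frac{\|F_{a,gx}\|_w}{|P(gx)|_w^{1/2}}.\tag{$*$}$$
For infinite $v$ the same formula holds up to a bounded error.

**Lemma (2.2)** *For $x\in\mathcal R$ there is $c_x>0$ such that*
$$\frac1{[G_{xk}:G^0_{xk}]}\int_{G^0_{x\mathbb A}/G^0_{xk}}\Lambda_T(gh)\,dh\le c_x\prod_{a=1}^r(T+\omega_a(g)),$$
*with equality if $T\ge\max_a\omega_a(g)$.*

*Proof.* The connected group $p_a(G_x^0)$ preserves $u_1u_2$ up to scalars, so $p_a(h)=\mathrm{diag}(t_a(h),1)$. If $n>4$, $t_1$ is non-trivial and the character group of $G_x^0$ has rank one. If $n=4$, the common kernel of the $p_a$ is $\mathrm{GL}(2)$, which acts freely on $x$. Comparing dimensions, $(t_a)$ is then an isomorphism of $G_x^0$ onto $R_{K/k}\mathrm{GL}(1)$.

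In both cases the characters $N_{k_a/k}t_a$ form a $\mathbb Q$-basis of the $k$-characters of $G_x^0$. Hence $h\mapsto(\log|t_a(h)|)_a$ maps $G^0_{x\mathbb A}/G^0_{xk}$ onto $\mathbb R^r$ with fibres of finite volume, and it carries $dh$ to a multiple of Lebesgue measure. Apply Lemma (1.3). Q.E.D.

We take $S$ so large that the following holds for $v\notin S$. The place $v$ is odd, the lattice $W_{\mathcal O_v}$ is unimodular (and standard in the Hermitian model), and $P(x)$ is a unit for $x\in\mathcal R$. Moreover, the set of $g\in G_{k_v}/G^0_{xk_v}$ with $gx\in V_{\mathcal O_v}$ and $|P(gx)|_v=1$ is the image of $G_{\mathcal O_v}$. This last condition holds for almost all $v$ by Lang's theorem and Hensel's lemma, because $G/G_x^0\to V^{\rm ss}$ is finite. We give this set volume one.

Fix $v\notin S$ and a large real $s$. Write $q=q_v$, $\varpi=\varpi_v$, and
$$U=q^{1-2s},\quad A=q^{n-2-2s},\quad X=q^{n-3-2s},\quad Y=q^{-2s},\quad \ell(t)=\frac t{1-t}.$$
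Consider the measure $|\chi(g)|_v^s\,\Phi_v(gx)dg$ on $G_{k_v}/G^0_{xk_v}$. We denote by $\mathbb E$ the mean with respect to this measure, normalized to have mass one.

**Lemma (2.3)** *For each $x\in\mathcal R$, the total mass is $(1-U)^{-1}(1-A)^{-1}$. Put $M_v=m_v(\ell(X)-\ell(Y))$.*

(1) *If $n>4$, then $\mathbb E\,\omega_{1,v}=(\ell(A)+\ell(U)-\ell(X)-\ell(Y))\log q-M_v$.*

(2) *If $n=4$ and $r=1$, then $\mathbb E\,\omega_{1,v}=(2\ell(A)-\ell(X)-\ell(Y))\log q-M_v$.*

(3) *If $n=4$ and $r=2$, then $\mathbb E\,\omega_{a,v}=(\ell(A)-\ell(X))\log q$ and*
$$\mathrm{Cov}(\omega_{1,v},\omega_{2,v})=\Bigl(\frac A{(1-A)^2}-\frac{3X}{(1-X)^2}\Bigr)(\log q)^2-M_v.$$

*Proof.* Consider the orbit of $x^0$ first. The measure pushes forward to a multiple of $|P|^{s-n/2}dx$ on the set of $x\in V_{\mathcal O_v}$ for which $F_x$ has two roots in $\mathbb P^1(k_v)$. The weights are $\mathrm{GL}(2)_{\mathcal O_v}$-invariant, so we may move a root to $(1,0)$. At a root $t\in\mathcal O_v$, the derivative of $F_x(1,t)$ has absolute value $|P(x)|^{1/2}$. So, up to a constant, we may use the measure
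$$|\langle x_1,x_2\rangle|^{2s-n+1}\,\frac{dx_1}{dQ}\,dx_2\qquad\text{on } \{x\in V_{\mathcal O_v}\mid Q(x_1)=0\}.$$

Write $x_1=\varpi^je'$ with $e'$ primitive. The $dx_1/dQ$-measure of the set with given $j$ is proportional to $q^{-j(n-2)}$. Complete $e'$ to an integral hyperbolic pair $e',f'$, with unimodular orthogonal complement $L$. Write $x_2=\alpha e'+\beta f'+y$ with $y\in L$, and put $i=\mathrm{ord}\,\beta$. Then $\langle x_1,x_2\rangle=\varpi^j\beta$. Hence the set with given $(i,j)$ has mass $A^iU^j$, which gives the total mass. After normalization, $i,j,\alpha,y$ are independent, and $\alpha,y$ are uniformly distributed.

(1) By $(*)$, $\omega_{1,v}=(i+j-\nu)\log q$, where $\nu=\min(i+j,\mathrm{ord}(\alpha\beta+Q(y)))$. Let $d_h$ be the probability that $\varpi^h\mid Q(y)$, and put $\Delta=\sum_{h\ge0}d_hA^h$. For given $i$, the probability that $\nu\ge h$ is $d_h$ if $h\le i$, and $d_i(U/q)^{h-i}=d_iY^{h-i}$ if $h>i$. Therefore
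$$\mathbb E\,\nu=\Delta-1+(1-A)\Delta\,\ell(Y)=\frac{(1-AY)\Delta}{1-Y}-1.$$
Let $\pi$ be the proportion of non-zero isotropic vectors in $L/\varpi L$. The usual count gives
$$q\pi=1-q^{3-n}+\eta_v(q-1)q^{1-n/2}.$$
Separating primitive and imprimitive $y$, we get $d_h=\pi q^{1-h}+q^{2-n}d_{\max(h-2,0)}$ for $h\ge1$. So $(1-AY)\Delta=1+Y+q\pi\ell(X)$, and
$$\mathbb E\,\nu=2\ell(Y)+\frac{q\pi}{1-q^{3-n}}(\ell(X)-\ell(Y)).$$
Since $\mathbb E(i+j)=\ell(A)+\ell(U)$, this proves (1).

(2) If $n=4$, the integral points of $R_{K/k}\mathrm{GL}(2)$ preserve the weights and move $e'$ to $E_{11}$. For $x_2=\left(\begin{smallmatrix}\alpha&y\\ \bar y&\beta\end{smallmatrix}\right)$, the form over $K\otimes k_v$ is $\varpi^ju_1(yu_1+\beta u_2)$. So a place $w$ of $K$ above $v$ contributes $(i-\min(i,\mathrm{ord}_wy))\log q_w$. Its mean is $(\ell(A)-\ell(A/q_w))\log q_w$. Since $A/q=X$ and $A/q^2=Y$, this gives (2) and the first part of (3).

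(3) For given $i$, the two weights are independent, each with mean $(i-\mu)\log q$, where $\mu=(1-q^{-i})/(q-1)$. So the covariance is $(\log q)^2\mathrm{Var}(i-\mu)$. From $\mathbb E\,t^i=(1-A)/(1-At)$ we obtain
$$\mathrm{Var}(i)=\frac A{(1-A)^2},\qquad\mathrm{Cov}(i,\mu)=\frac X{(1-X)^2},$$
$$\mathrm{Var}(\mu)=\frac{Y(1-A)}{(1-Y)(1-X)^2}=-\frac X{(1-X)^2}+\frac{q+1}{q-1}(\ell(X)-\ell(Y)).$$
This proves (3).

It remains to consider the orbit of $x^1$. Write $x\in V_{\mathcal O_v}$ as a basis of $\Pi_x\cap W_{\mathcal O_v}$ times an integral $2\times2$ matrix $b$. Then $dx$ is the product of the invariant measure on the Grassmannian and a measure in $b$. Also $|P(x)|=|\det b|^2|\mathrm{disc}(\Pi_x\cap W_{\mathcal O_v})|$. As $W_{\mathcal O_v}$ is unimodular, the map $\Pi\mapsto\Pi^\perp$ preserves the invariant measure and the absolute value of the discriminant. It exchanges the planes of $gx^0$ and $gx^1$, so it preserves the weight. Hence the two orbits give the same integrals. Q.E.D.

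Let $\zeta^S$ be the Dedekind zeta function of $k$ without the factors in $S$. By Lemma (2.3), $\Xi(\Phi,s)$ converges absolutely for $\mathrm{Re}(s)\gg0$, and
$$\Xi(\Phi,s)=\sum_iZ_i(\Phi_S,s)\,e_i(s),\tag{2.4}$$
where $e_i(s)$ is a constant multiple of $\zeta^S(2s-1)\zeta^S(2s-n+2)$. In particular $\Xi(\Phi,s)$ is meromorphic on $\mathbb C$.

Define $J(\Phi,s)$ by inserting the factor $\prod_a\omega_a(g)$ in the integrals defining $\Xi(\Phi,s)$. Put $\Omega=\sum_a\omega_a$. By $(*)$,
$$(1+\Omega(g))^2\ll e^{\Omega(g)}\ll\|gx\|^4|\chi(g)|^{-1}.$$
The function $\|y\|^4|\Phi(y)|$ is bounded by a Schwartz–Bruhat function. So for $\mathrm{Re}(s)\gg0$ these integrals converge absolutely even with the factor $(1+\Omega)^2$.

**Proposition (2.5)** *If $\Phi$ is as in Lemma (1.2), then $Z(\Phi,s)+J(\Phi,s)$ is entire.*

*Proof.* Identify $V$ with its dual by $[x,y]=\langle x_1,y_2\rangle-\langle x_2,y_1\rangle$. The contragredient of $g$ is then $g^\iota=\delta(g)^{-1}g$. This involution of $G$ inverts $\chi$ and preserves $\Lambda_T$. Put
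$$Z^T(\Phi,s)=\int_{G_{\mathbb A}/G_k}\Lambda_T(g)|\chi(g)|^s\sum_{x\in V_k^{\rm ss}}\Phi(gx)\,dg.$$

Fix $s$ with large real part. The contribution of $L_0$ tends to $Z(\Phi,s)$ as $T\to\infty$. We unfold the other orbits and apply Lemma (2.2). The two sides of that lemma differ by at most $c_x(2\Omega(g))^r$, and they agree when $T\ge\Omega(g)$. So $Z^T$ converges absolutely, and dominated convergence gives
$$Z^T(\Phi,s)=Z(\Phi,s)+\sum_{x\in\mathcal R}c_x\int_{G_{\mathbb A}/G^0_{x\mathbb A}}|\chi(g)|^s\Phi(gx)\prod_a(T+\omega_a(g))\,dg+o(1).$$
This is a polynomial in $T$ with constant term $(Z+J)(\Phi,s)$, plus $o(1)$. The same argument applies to the $+$ parts, for every $s$ and every Schwartz–Bruhat function.

By the choice of $\Phi$, the Poisson summation formula has no singular terms. It gives
$$Z^T(\Phi,s)=Z_+^T(\Phi,s)+Z_+^T(\widehat\Phi,\tfrac n2-s).$$
Comparing constant terms, we obtain
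$$(Z+J)(\Phi,s)=(Z_++J_+)(\Phi,s)+(Z_++J_+)(\widehat\Phi,\tfrac n2-s).$$
The right hand side is entire. Q.E.D.

*Proof of Theorem (2.1).* Put $M(s)=D(2s-n+3)-D(2s)$, so that $\sum_{v\notin S}M_v\equiv M(s)$. Fix $i$ and take $\Phi$ as in Lemma (1.2). In $J(\Phi,s)$, write each $\omega_a$ as its part at $S$ plus $\sum_{v\notin S}\omega_{a,v}$, and expand.

All the resulting integrals at $S$ are entire, because $\Phi_S$ has compact support in $V_i$. Outside $S$, a single weight gives the factor $\sum_v\mathbb E\,\omega_{a,v}$, and the product of two weights gives
$$\Bigl(\sum_v\mathbb E\,\omega_{1,v}\Bigr)\Bigl(\sum_v\mathbb E\,\omega_{2,v}\Bigr)+\sum_v\mathrm{Cov}(\omega_{1,v},\omega_{2,v}).$$
Each factor is multiplied by $\zeta^S(2s-1)\zeta^S(2s-n+2)$. Now
$$\sum_{v\notin S}\ell(q_v^{-z})\log q_v=-(\log\zeta^S)'(z),\qquad\sum_{v\notin S}\frac{q_v^{-z}(\log q_v)^2}{(1-q_v^{-z})^2}=(\log\zeta^S)''(z)$$
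are meromorphic on $\mathbb C$. So Lemma (2.3) gives $J(\Phi,s)\equiv-\Xi(\Phi,s)M(s)$. By Proposition (2.5), $Z(\Phi,s)\equiv\Xi(\Phi,s)M(s)$ for this $\Phi$.

Dividing by $Z_i(\Phi_S,s)$, we get $\xi_i\equiv e_iM$ for every $i$. Lemma (1.1) and (2.4) then give the formula for all $\Phi$.

If $n$ is odd, $D=0$. If $n$ is even, Proposition (3.1) below shows that $M(s)$ is meromorphic for $\mathrm{Re}(s)>(n-3)/2$. Near a point of the boundary line, $D(2s)$ is meromorphic and $D(2s-n+3)$ has no meromorphic continuation. Multiplication by a non-zero meromorphic function does not change this. Q.E.D.

## §3 The series $D(z)$

**Proposition (3.1)** *If $n$ is even, $D(z)$ continues meromorphically to $\mathrm{Re}(z)>0$, and across no point of the imaginary axis.*

*Proof.* We use these standard facts about Dedekind zeta functions. There are no zeros with real part at least $1$. The non-trivial zeros are symmetric under $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\bar\rho$. They obey the Riemann–von Mangoldt formula, so a zero of height $T$ has multiplicity $O(\log T)$.

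(1) Consider $n\ge6$.

Put $a_v=m_v/\log q_v$. Then $a_v=\eta_v/q_v+O(q_v^{-2})$ if $n=6$, and $a_v=O(q_v^{-2})$ if $n\ge8$. So $D$ is holomorphic for $\mathrm{Re}(z)>0$. We claim that for real $t\ne0$,
$$\lim_{\sigma\downarrow0}\sigma D(\sigma+it)=\sum_{q_v^{it}=1}a_v.\tag{3.2}$$
Let $z=\sigma+it$. We have $|q^z-1|\ge\sigma\log q$ and $|q^z-1|\ge|q^{it}-1|$. By the first inequality, dominated convergence handles any absolutely summable part of $(a_v)$. It remains to show that, for large $R$,
$$\limsup_{\sigma\downarrow0}\ \sigma\Bigl|\sum_{q_v>R}\frac{\eta_v\log q_v}{q_v(q_v^z-1)}\Bigr|\ll R^{-1}.$$
Constants may depend on $t$. Put $R'=\exp(\sigma^{-1/4})$. Each integer occurs as $q_v$ at most $[k:\mathbb Q]$ times.

The terms with $q_v\le R'$ and $|q_v^{it}-1|\ge\sigma^{1/3}$ contribute $O(\sigma^{2/3}(\log R')^2)=O(\sigma^{1/6})$.

An interval $[e^h,e^{h+1})$ contains $O(\sigma^{1/3}e^h+1)$ integers $q$ with $|q^{it}-1|<\sigma^{1/3}$, and each contributes $O(e^{-h})$. So the other terms with $R<q_v\le R'$ contribute $O(\sigma^{1/12}+R^{-1})$.

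For $q_v>R'$ we use the prime ideal theorem in the form $\sum_{q_v\le y}\eta_v\log q_v=cy+O(ye^{-c'\sqrt{\log y}})$, where $c\in\{0,1\}$ and $c'>0$. The function $g(y)=1/(y(y^z-1))$ satisfies $g\ll(\sigma y)^{-1}$ and $g'\ll(\sigma y)^{-2}$. By partial summation, the sum over this range is
$$c\int_{R'}^\infty g(y)dy+o(1)=-\frac cz\log(1-R'^{-z})+o(1)=O(\log\sigma^{-1}).$$
This proves (3.2).

Let $p$ be a rational prime which splits completely in $K$, and let $t=2\pi h/\log p$ with $h\in\mathbb Z\setminus\{0\}$. The sum in (3.2) is then over $v\mid p$, and it is positive. These $t$ are dense in $\mathbb R$. A meromorphic continuation across the axis would therefore have non-isolated poles, which is impossible.

(2) Consider $n=4$ and $K=k\times k$.

Up to a function holomorphic for $\mathrm{Re}(z)>0$, $-D(z)$ equals
$$\sum_v\frac{(\log q_v)^2}{q_v^z-1}=\sum_{m\ge1}b_m(\log\zeta_k)''(mz),\qquad b_m=\prod_{p\mid m}(1-p).$$
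The identity follows from $\sum_{mj=h}b_mj=1$. On compact subsets of $\mathrm{Re}(z)>0$ the terms on the right eventually decrease exponentially, which gives the continuation. The coefficient of $(z-z_0)^{-2}$ at $z_0$ is the finite sum
$$-\sum_mb_mm^{-2}\,\mathrm{ord}_{mz_0}\zeta_k.$$

Let $t>0$. For each large prime $p$ there is a zero $\rho$ with $\mathrm{Re}(\rho)\ge1/2$ and $\mathrm{Im}(\rho)=p(t+o(1))$. Take $z_0=\rho/p$. The terms $m=2p,3p,\dots$ vanish, and those with $p\nmid m$ are $p$-integral. The term $m=p$ is not $p$-integral, since $0<\mathrm{ord}_\rho\zeta_k<p$. So $z_0$ is a pole, and these poles tend to $it$. By conjugation, poles accumulate at every point of the axis.

(3) Consider $n=4$ and $K$ a field.

Here $m_v=\eta_v\log q_v$. Let $\zeta$ and $L$ be $\zeta_k$ and $\zeta_K/\zeta_k$ without the ramified Euler factors. Comparing the terms for each place, we find
$$D(z)=-\frac{L'}L(z)+\frac{\zeta'}\zeta(2z)+D(2z).$$
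Iteration gives the continuation
$$D(z)=-\frac{L'}L(z)+\sum_{h\ge1}\Bigl(\frac{\zeta'}\zeta-\frac{L'}L\Bigr)(2^hz).$$
Put $d(\rho)=\mathrm{ord}_\rho(\zeta_k^2/\zeta_K)$. The residue of $D$ at $z_0$ is $-\mathrm{ord}_{z_0}L+\sum_{h\ge1}2^{-h}d(2^hz_0)$.

Suppose that $D$ continues across a point of the axis. Then it has no pole in some box $0<\mathrm{Re}(z)<2^{-j_0}$, $t_1<\mathrm{Im}(z)\le t_2$, where $0<t_1<t_2$. Let $B_j$ be the box $0<\mathrm{Re}(\rho)<1$, $2^jt_1<\mathrm{Im}(\rho)\le2^jt_2$.

We show by induction on $j\geq 1$ that $d(\rho)\in2^{j-j_0}\mathbb Z$ on $B_j$. This is trivial for $j\le j_0$. For $j>j_0$ we may assume by symmetry that $\mathrm{Re}(\rho)\ge1/2$. The vanishing of the residue at $z_0=2^{-j}\rho$ gives
$$d(\rho)=2^j\mathrm{ord}_{z_0}L-\sum_{h=1}^{j-1}2^{j-h}d(2^{h-j}\rho).$$
Since $2^{h-j}\rho\in B_h$, the induction is complete. But $d(\rho)=O(j)$ on $B_j$. Hence $d$ vanishes on $B_j$ for all large $j$.

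We now use Landau's formula (see [8] for a class of functions containing the Dedekind zeta functions). Write $-\zeta_F'/\zeta_F=\sum\Lambda_F(m)m^{-z}$. For a fixed integer $m\ge2$, the sum over the non-trivial zeros of $\zeta_F$ satisfies
$$\sum_{|\mathrm{Im}\,\rho|\le T}m^\rho=-\frac T\pi\Lambda_F(m)+O(\log T).$$
Apply this with $F=k,K$ and $T=2^jt_1,2^jt_2$. We obtain $2^j(2\Lambda_k(m)-\Lambda_K(m))=O(j)$ for every $m$. So $\zeta_K=\zeta_k^2$, which is false because the pole of $\zeta_K$ at $1$ is simple. Q.E.D.

## §4 $E_6$ case

Let $V$ be the space of pairs $x=(x_1,x_2)$ of $3\times3$ matrices, with coordinates $x_{i,jk}$. Put $F_x(u)=\det(u_1x_1+u_2x_2)$. Its discriminant $P$ has degree $12$. By [15], $x\in L_0$ exactly when $F_x$ has no zero in $\mathbb P^1(k)$.

Let $\mathcal G=\mathrm{GL}(3)^2\times\mathrm{GL}(2)$, and let $\mathcal G^0_{\mathbb A}$ be the subgroup where the three determinants have absolute value $1$. For $\lambda>0$, let $\underline\lambda$ be the idele with components $\lambda^{1/[k:\mathbb Q]}$ at the infinite places and $1$ elsewhere. As in [18, §1], the measures can be normalized so that
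$$Z(\Phi,s)=\int_0^\infty\lambda^{12s}I(\lambda)\frac{d\lambda}\lambda,\qquad I(\lambda)=\int_{\mathcal G^0_{\mathbb A}/\mathcal G_k}\Theta(\underline\lambda g)dg,\qquad\Theta(g)=\sum_{x\in L_0}\Phi(gx).$$
Let $\mathfrak V$ be the volume of $\mathcal G^0_{\mathbb A}/\mathcal G_k$. We give $V_{\mathbb A}/V_k$ volume one.

**Theorem (4.1)** (1) *For every $\Phi$, the function*
$$Z(\Phi,s)-\frac{\mathfrak V\,\widehat\Phi(0)}{12s-18}$$
*continues holomorphically to $\mathrm{Re}(s)>4/3$.*

(2) *Suppose there is a finite place $v$ such that $F_{x_v}$ is irreducible over $k_v$ for all $x$ in the support of $\Phi$. Then $Z(\Phi,s)$ is meromorphic on $\mathbb C$.*

We first count the points outside $L_0$. Put $d=[k:\mathbb Q]$. The *size* of an element of $k_\infty$ is the $d$-th power of the largest modulus of its components. A *cube of size $B$* is a translate of the set of points whose coordinates have size at most $B$.

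**Lemma (4.2)** *Let $1\le B\le R$, $R\geq2$ and $\varepsilon>0$. A cube of size $B$ contains $O(B^{16}R^\varepsilon)$ integral points $x\notin L_0$ whose coordinates have size at most $R$.*

*Proof.* We use three elementary facts.

(a) A fixed variety of dimension $m$ has $O(B^m)$ integral points in a cube of size $B$.

(b) Let $[k':k]\le2$. A non-zero integer of $k'$ with conjugates bounded by $R^{O(1)}$ has $O(R^\varepsilon)$ divisors with conjugates bounded by $R^{O(1)}$, uniformly in $k'$. Indeed, it has $O(R^\varepsilon)$ ideal divisors. Each has $O((\log R)^{2d})$ such generators, because the heights of non-torsion units of bounded degree are bounded away from zero.

(c) There are $O(h^2)$ points $u\in\mathbb P^1(k)$ of relative height at most $h$. A point of height $h$ has integral coordinates of size $O(h)$ which generate one of finitely many fixed ideals. For such $u$, an equation $u_1a_1+u_2a_2=b$ has $O(1+B/h)$ integral solutions $(a_1,a_2)$ in a cube of size $B$. This is because the solutions lie in a real affine space of dimension $d$, at mutual distances $\gg h^{1/d}$.

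Suppose first that $F_x$ has a zero $u$ of height $h\le B$. The singular matrix $y=u_1x_1+u_2x_2$ lies in a cube of size $O(Bh)$. As the determinant is irreducible, (a) shows that there are $O((Bh)^7)$ such $y$ for which $y_{11}$ or a $2\times2$ minor vanishes. For the others, fix all entries except $y_{22},y_{33}$. The equation $\det y=0$ becomes
$$(y_{11}y_{22}-y_{12}y_{21})(y_{11}y_{33}-y_{13}y_{31})=(y_{11}y_{23}-y_{13}y_{21})(y_{11}y_{32}-y_{12}y_{31}),$$
which has $O(R^\varepsilon)$ solutions by (b). By (c), $u$ accounts for $O((Bh)^7(B/h)^9R^\varepsilon)=O(B^{16}h^{-2}R^\varepsilon)$ points $x$. Summing over $u$ costs a factor $\log2B$.

Now suppose that $F_x$ has a zero $u$ of height $h>B$. For each $(j,k)$ write
$$F_x=F_{jk}+(u_1x_{1,jk}+u_2x_{2,jk})C_{jk},$$
where the quadratic form $C_{jk}$ is the cofactor. Put $\rho_{jk}=\mathrm{Res}(C_{jk},F_{jk})=\mathrm{Res}(C_{jk},F_x)$. If $F_x$ is irreducible, some $\rho_{jk}$ is non-zero. So by symmetry each $\rho_{jk}\,\mathrm{disc}(C_{jk})$ is a non-zero polynomial. It does not involve $x_{1,jk},x_{2,jk}$. Hence these nine polynomials have no common factor, and by (a) their common zeros contribute $O(B^{16})$.

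We may therefore assume that $\rho_{jk}\,\mathrm{disc}(C_{jk})\ne0$, and fix the $16$ coordinates other than $x_{1,jk},x_{2,jk}$. Since $F_x\neq0$, the height of $u$ is $R^{O(1)}$. As $C_{jk}(u)$ divides $F_{jk}(u)$, it divides $\rho_{jk}u_1^4$ and $\rho_{jk}u_2^4$. So it divides a fixed non-zero multiple of $\rho_{jk}$.

After multiplication by its leading coefficient, if that is non-zero, $C_{jk}$ is a product of two independent integral linear forms over an extension of degree at most $2$. Applying (b) to their values leaves $O(R^\varepsilon)$ choices for $u$. Each choice determines $u_1x_{1,jk}+u_2x_{2,jk}$, and so gives $O(1)$ points by (c). Q.E.D.

We use the Siegel sets of [18, §1]. The quotient $\mathcal G^0_{\mathbb A}/\mathcal G_k$ is covered by elements $gt$, where $g$ lies in a compact set and $t$ is diagonal with entries of the form $\underline\mu$. The values $\alpha_1,\alpha_2$; $\alpha_1',\alpha_2'$; $\tau$ of the simple roots of the three factors at $t$ are bounded below. Put
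$$t^{(a,b,c)}=(\alpha_1\alpha_1')^a(\alpha_2\alpha_2')^b\tau^c.$$
The invariant measure contributes the factor $t^{-(2,2,1)}$. So $t^{(a,b,c)}$ is integrable if $a<2$, $b<2$, $c<1$.

The element $\underline\lambda t$ multiplies $x_{i,jk}$ by $\underline{z_{ijk}}$, where $z_{ijk}$ is $\lambda$ times a product of three factors depending on $i$, $j$, $k$ respectively. Up to constants, $z_{ijk}$ decreases in each index. We have $\prod z_{ijk}=\lambda^{18}$, and we put
$$z=z_{111}=\lambda t^{(2/3,1/3,1/2)}.$$
By [17, Lemmas (1.2.5), (1.2.6)],
$$\sum_{x\in V_k}|\Phi(\underline\lambda gtx)|\ll\prod\max(1,z_{ijk}^{-1})=\lambda^{-18}\prod\max(1,z_{ijk}).\tag{4.3}$$
If the sum is restricted to $x_{i,jk}\neq0$, the bound may be multiplied by $z_{ijk}^{-N}$ for any $N\ge1$.

**Lemma (4.4)** *For $\lambda\le1$ and $0<\varepsilon<1$,*
$$\Theta(\underline\lambda gt)-\lambda^{-18}\widehat\Phi(0)\ll\lambda^{-16-2\varepsilon}\,t^{(4/3,\,7/6,\,1-\varepsilon/2)}.$$

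*Proof.* Note that $\lambda^{-18-\varepsilon}z^{2-\varepsilon}$ satisfies this bound.

(1) Consider $z\le1$.

By Poisson summation, the sum over all of $V_k$ is $\lambda^{-18}(\widehat\Phi(0)+O(z^2))$. The points which contribute have bounded denominators. For $m\ge0$, cover the box where $x_{i,jk}$ has size at most $2^m/z_{ijk}$ by $O(2^{18m}\lambda^{-18}z^{18})$ cubes of size $1/z$. Since all $z_{ijk}\ll1$, each $1/z_{ijk}$ is $O(\lambda^{-18})$. By Lemma (4.2), the box contains $O(2^{19m}\lambda^{-18-\varepsilon}z^2)$ contributing points outside $L_0$. Summing over $m$ with the rapid decay of $\Phi$, we see that these points contribute $O(\lambda^{-18-\varepsilon}z^2)$. This is enough.

(2) Consider $z\ge1$.

Here $\lambda^{-18}\le\lambda^{-18}z^{2-\varepsilon}$, so we only have to bound $\Theta$. Put
$$z_*=\max(1,z_{113},z_{122},z_{131},z_{212},z_{221}).$$
If $x\in L_0$, then $x_1$ is non-singular. So its first row, its first column and its upper left $2\times2$ block are non-zero. The four coordinates $x_{i,11},x_{i,12}$ do not all vanish, since $F_x$ has no linear factor. The same holds for $x_{i,11},x_{i,21}$. Hence, if $z_*>1$, some non-zero coordinate of $x$ has $z_{ijk}\gg z_*$.

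All $z_{ijk}$ other than $z_{111},z_{112},z_{121},z_{211}$ are $O(z_*)$. So (4.3) gives, for any $N$,
$$\Theta\ll\lambda^{-18}z_*^{-N}\,z\max(1,z_{112})\max(1,z_{121})\max(1,z_{211}).$$
If at most one of the three maxima exceeds $1$, the product of the last four factors is $O(z^2)$. For the other cases we use
$$z_{112}z_{121}=zz_{122},\qquad z_{211}z_{112}=zz_{212},\qquad z_{211}z_{121}=zz_{221},$$
$$zz_{112}z_{121}z_{211}=\lambda^2t^{(4/3,7/6,1)}(z_{113}z_{131}z_{212}z_{221})^{1/2}.$$
Since $z^2\ll\lambda^2t^{(4/3,7/6,1)}$, we get $\Theta\ll\lambda^{-16}t^{(4/3,7/6,1)}z_*^{-\varepsilon}$ in all cases. Finally, $z_*^3\ge z_{113}z_{122}z_{131}=\lambda^3\tau^{3/2}$. Q.E.D.

*Proof of Theorem (4.1).* The bound of Lemma (4.4) is integrable. So for $\lambda\le1$,
$$I(\lambda)=\mathfrak V\,\widehat\Phi(0)\lambda^{-18}+O(\lambda^{-16-2\varepsilon}).$$
Since $Z_+(\Phi,s)$ is entire, this proves (1).

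For (2), take $S$ containing $v$. By Lemma (1.1), it suffices to continue $\xi_i$ for those $V_i$ on which $F_{x_v}$ is irreducible. For such $i$, choose $\Phi$ as in Lemma (1.2). Then $\Theta$ equals the sum over all of $V_k$, and its Poisson dual involves only semi-stable points.

The convex hull of the weights of the non-zero coordinates of a semi-stable point contains the origin. So in each term of the dual sum, some non-zero coordinate is multiplied by at least $\lambda^{-1}$. The analogue of (4.3) for $\widehat\Phi$ gives, for $\lambda\le1$ and any $N\geq1$,
$$\Theta\ll\lambda^{N-18}\,t^{(12,6,9)}.$$
Lemma (4.4) with $\varepsilon=1/2$ also gives $\Theta\ll\lambda^{-18}t^{(4/3,7/6,3/4)}$. The geometric mean of these two bounds, with weights $1/100$ and $99/100$, is integrable. Hence $I(\lambda)\ll\lambda^{N/100-18}$ for every $N$. So $Z(\Phi,s)$ is entire for this $\Phi$, and $\xi_i$ is meromorphic on $\mathbb C$. Q.E.D.
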